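\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A local proof of Tadi\'c's bound]{A local proof of Tadi\'c's bound on unitary duals of classical $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tadi\'c proved that the exponents of the cuspidal support of an irreducible unitarizable representation of a $p$-adic symplectic or split odd orthogonal group are bounded, coordinate by coordinate, by those of the trivial representation. He also determined when equality holds. His proof uses the work of Arthur and M\oe glin and the classification of the unitary duals of general linear groups. We give a short proof which uses neither, and which works in every characteristic different from two. The new ingredient is a bound for generic quotients of Jacquet modules, obtained from Bessel's inequality.
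\end{abstract}

\maketitle

\section{Introduction}

The unitary dual of a reductive $p$-adic group is unknown in general, so it is useful to know where in the non-unitary dual it can lie. For classical groups, M.~Tadi\'c answered this with a bound that depends only on the group. We first introduce the notation needed to state it.

Let $F$ be a non-archimedean local field with $\operatorname{char}(F)\neq2$. Let $S_n$ be $Sp(2n,F)$ or the split group $SO(2n+1,F)$, and put $\epsilon=1$ in the first case and $\epsilon=\frac12$ in the second. For an irreducible representation $\tau$ of $GL(p,F)$, let $e(\tau)$ be the real number for which $|\det|_F^{-e(\tau)}\tau$ has unitary central character. Every irreducible representation $\pi$ of $S_n$ is a subquotient of a parabolically induced representation
\begin{equation}\label{support}
\rho_1\times\dots\times\rho_k\rtimes\sigma,\qquad e(\rho_1)\geq\dots\geq e(\rho_k)\geq0,
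\end{equation}
where $\rho_i$ and $\sigma$ are irreducible cuspidal representations of $GL(p_i,F)$ and $S_q$. List each $e(\rho_i)$ in turn $p_i$ times, and append $q$ zeros. The resulting element of $\mathbb R^n$ depends only on $\pi$ and is denoted by $\|\pi\|$. For the trivial representation,
$$
\|\mathbf 1_{S_n}\|=(n-1+\epsilon,\ \dots,\ 1+\epsilon,\ \epsilon).
$$
We write $x\leq_s y$ if $x_i\leq y_i$ for all $i$.

L.~Clozel and E.~Ullmo \cite{CU} bounded the partial sums of $\|\pi\|$ for unramified automorphic representations of symplectic groups. Tadi\'c bounded the individual coordinates, for all unitarizable representations. For $\operatorname{char}(F)=0$ the following is his result \cite[Theorems 1.2 and 3.6]{T16}.

\begin{theorem}\label{main}
If $\pi$ is an irreducible unitarizable representation of $S_n$, then
$$
\|\pi\|\leq_s\|\mathbf 1_{S_n}\|.
$$
Equality holds exactly when $\pi$ is the trivial or the Steinberg representation, twisted by a character of $S_n$.
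\end{theorem}

The proof in \cite{T16} treats each cuspidal line separately. Lines that are not self dual are handled by the classification of the unitary duals of general linear groups \cite{T86}, and gaps between exponents by results of \cite{T09}. The case of equality is reduced to a theorem of W.~Casselman \cite{Ca81}. The deepest step is the bound for the points where a representation induced from a cuspidal representation of a maximal Levi subgroup can reduce. It is deduced from the work of J.~Arthur and C.~M\oe glin \cite{A,M}, and so depends on the stable twisted trace formula. We know of no other proof of the theorem. A related bound, for infinitesimal characters of $L$-parameters, is proved in \cite{JLLM} using the local Langlands correspondence.

We use none of these results. What we quote is the basic theory of parabolic induction, listed in Section 2. The work of Arthur and M\oe glin is replaced by the following inequality.

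\begin{theorem}\label{generic}
Suppose that an irreducible unitarizable representation of $S_n$ embeds into $\tau\rtimes\pi'$, where $\pi'$ is irreducible and $\tau$ is an irreducible generic representation of $GL(p,F)$, $p\geq1$. Put $x=-e(\tau)$. Then
$$
p(2x+1)\leq 2n+1.
$$
If $S_n$ is orthogonal and $p$ is odd, then $p(2x+1)\leq 2n$.
\end{theorem}

The usual bound for $x$ comes from the inequality $|\langle\pi(a)v,v\rangle|\leq1$ for a unit vector $v$. When $\tau$ is generic, we can choose $v$ so that $\pi(a)v$ has the same inner product with many mutually orthogonal translates of $v$. Bessel's inequality then gives Theorem \ref{generic}. After that, Theorem \ref{main} follows by cutting $\|\pi\|$ at the last coordinate that is too large, with no need to separate cuspidal lines.

Several ideas below are borrowed. Proving non-unitarizability through an unbounded family of irreducible Hermitian representations is Tadi\'c's method \cite{T09,T16}, also used in \cite{JLLM}. Proposition \ref{cut} is a variant of his irreducibility criterion, and we prove it in full. The vectors $v$ are of the kind used by R.~Howe, F.~Rodier \cite{R}, and M\oe glin and J.-L.~Waldspurger \cite{MW} to approximate Whittaker functionals. The first half of Lemma \ref{bessel} is a form of Jacquet's lemma \cite{Ca}; see \cite{LS} for another recent use of such averaging operators. Our treatment of equality follows the idea of \cite[Chapter XI]{BW}, with Mautner's argument in place of the Howe--Moore theorem. The principle that larger unitary representations have faster decaying matrix coefficients goes back to Howe's theory of rank \cite{H}. For $GL(n)$ it is made quantitative in \cite{DGM}, by means of the classification. We have not found Theorem \ref{generic}, or the resulting local bound for cuspidal reducibility, in the literature.

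The further results of \cite{T16}, on a fixed parabolic subgroup, a fixed Bernstein component and the unramified dual, are not treated here.

Section 2 fixes notation and states the facts that we quote. Theorem \ref{generic} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Notation}

Let $\mathcal O$ be the ring of integers of $F$, $\mathfrak p=\varpi\mathcal O$ its maximal ideal, and $q_F=|\mathcal O/\mathfrak p|$. Fix a character $\psi$ of $F$ which is trivial on $\mathcal O$ but not on $\mathfrak p^{-1}$. Put $\nu=|\det|_F$. We realize $S_n$ by a form with antidiagonal Gram matrix whose non-zero entries are $\pm1$. Standard parabolic subgroups are those containing the upper triangular matrices of the group.

Representations are smooth. The symbols $\times$ and $\rtimes$ denote normalized parabolic induction, and $s_{(p)}$ is the normalized Jacquet functor for the standard Levi subgroup $GL(p,F)\times S_{n-p}$. The trivial representation of $S_0$ is written $1$. We write $\tilde\pi$ for the contragredient of $\pi$, $\bar\pi$ for its complex conjugate, and $\pi^+$ for the contragredient of $\bar\pi$. We call $\pi$ Hermitian if $\pi\cong\pi^+$. A representation $\tau$ of $GL(p,F)$ is generic if it has a non-zero linear form on which the upper unitriangular matrices $u$ act by $\psi(\sum_{i<p}u_{i,i+1})$.

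We use the following standard facts.

\begin{enumerate}
\item[(R1)] Induction and Jacquet functors are exact. Induction preserves unitarizability and commutes with $\pi\mapsto\pi^+$. If an irreducible $\pi$ embeds into $\tau_0\rtimes\pi_0$, with $\tau_0,\pi_0$ of finite length, then by exactness it embeds into $\tau\rtimes\pi'$ for some irreducible subquotients $\tau$ of $\tau_0$ and $\pi'$ of $\pi_0$. By Frobenius reciprocity, $\tau\otimes\pi'$ is then a quotient of the corresponding Jacquet module of $\pi$.

\item[(R2)] \cite{BZ,BDK} For irreducible $\tau_i$ and $\pi'$, the composition factors of $\tau_1\times\dots\times\tau_k$ do not depend on the order of the $\tau_i$. Those of $\tau_1\times\dots\times\tau_k\rtimes\pi'$ are also unchanged when some $\tau_i$ is replaced by $\tilde\tau_i$. In particular, these operations preserve the isomorphism class of an irreducible induced representation. Each irreducible subquotient of \eqref{support} embeds into a representation obtained from \eqref{support} by these operations, and determines $\rho_1,\dots,\rho_k,\sigma$ up to them.

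\item[(R3)] (Geometric lemma \cite{BZ,T95}.) Let $\theta$ be an irreducible representation of $GL(p,F)$, and $\pi'$ an irreducible subquotient of $\rho'_1\times\dots\times\rho'_h\rtimes\sigma$ with $\rho'_j,\sigma$ cuspidal. Then $s_{(p)}(\theta\rtimes\pi')$ has the composition factor $\theta\otimes\pi'$. In each remaining composition factor $\tau\otimes\pi''$, the cuspidal support of $\tau$ contains some $\rho'_j$, some $\tilde\rho'_j$, or the contragredient of a member of the cuspidal support of $\theta$.

\item[(R4)] \cite{BZ} Irreducible cuspidal representations $\rho,\rho'$ of general linear groups are generic, and so is $\rho\times\rho'$. This product reduces exactly when $\rho'\cong\nu^{\pm1}\rho$. For a character $\mu$ of $F^\times$, the representation $\mu\rtimes1$ of $SL(2,F)$ reduces exactly when $\mu=\nu^{\pm1}$ or $\mu$ has order two. For $SO(3,F)\cong PGL(2,F)$ it reduces exactly when $\mu^2=\nu^{\pm1}$.

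\item[(R5)] (Complementary series \cite[\S3]{T93}.) If $\nu^s\tau\rtimes\pi'$ is irreducible and Hermitian for all $s$ in a real interval, and unitarizable for one such $s$, then it is unitarizable for all of them.

\item[(R6)] \cite{Si} Let $\rho$ and $\sigma$ be irreducible, unitarizable and cuspidal. If $\nu^\alpha\rho\rtimes\sigma$ reduces for some $\alpha>0$, then $\rho\cong\tilde\rho$ and $\nu^s\rho\rtimes\sigma$ is irreducible for $-\alpha<s<\alpha$. By (R5), it is unitarizable for these $s$.
\end{enumerate}

\section{Bounding exponents of Jacquet modules}

Fix $1\leq p\leq n$ and put $q=n-p$. Let $P=MN$ be the standard parabolic subgroup with $M=GL(p,F)\times S_q$, and $M\bar N$ its opposite. Put $\eta=-1$, $r=2q$ in the symplectic case, and $\eta=1$, $r=2q+1$ in the orthogonal case. Let $J\in GL(r,\mathcal O)$ be the Gram matrix for $S_q$. After reversing the order of the last $p$ basis vectors, the Gram matrix for $S_n$ is
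$$
\begin{pmatrix}0&0&I_p\\0&J&0\\ \eta I_p&0&0\end{pmatrix}.
$$
The elements of $N$ and of $\bar N$ are
$$
u(C,D)=\begin{pmatrix}I&C&D-\frac12CJ^{-1}C^t\\0&I&-J^{-1}C^t\\0&0&I\end{pmatrix},\qquad
y(A,B)=\begin{pmatrix}I&0&0\\A&I&0\\B-\frac12A^tJA&-A^tJ&I\end{pmatrix}.
$$
Here $C$ and $A^t$ are arbitrary $p\times r$ matrices, and $B,D$ are $p\times p$ matrices with $B^t=-\eta B$ and $D^t=-\eta D$.

Let $m$ be an integer with $\frac12\varpi^{m-2}\in\mathcal O$, and put
$$
K=\{g\in S_n:\ g\equiv I \bmod \mathfrak p^m\},\qquad
a=\operatorname{diag}(\varpi I_p,I_r,\varpi^{-1}I_p),\qquad
Y=a(K\cap\bar N)a^{-1}.
$$
Then $u(C,D)\in K$ exactly when $C\equiv0$ and $D\equiv0$ modulo $\mathfrak p^m$. The group $Y$ consists of the $y(A,B)$ with $A\equiv0 \bmod\mathfrak p^{m-1}$ and $B\equiv0\bmod\mathfrak p^{m-2}$, and the cosets of $K\cap\bar N$ in $Y$ correspond to the classes of $(A,B)$ modulo $\mathfrak p^m$. For the modular character $\delta_P$ we have
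\begin{equation}\label{index}
\delta_P(a)^{-1}=[Y:K\cap\bar N]=q_F^{2pd_p},\qquad d_p=n+\epsilon-\tfrac{p+1}2 .
\end{equation}
Note that $d_p$ is the mean of the first $p$ coordinates of $\|\mathbf 1_{S_n}\|$.

The group $Y$ consists of integral matrices, so it normalizes $K$ and acts on the characters of $K$. We write $Y_\chi$ for the stabilizer of a character $\chi$. It contains $K\cap\bar N$.

Let $Q\subseteq P$ be a standard parabolic subgroup, with unipotent radical $U$ and opposite $\bar Q$. Put $K^+=K\cap U$ and $K^-=K\cap\bar Q$. Then $K=K^+K^-$ (the Iwahori factorization), and
$$
K\cap\bar N\subseteq K^-\subseteq aK^-a^{-1}.
$$

\begin{lemma}\label{bessel}
Let $(\pi,V)$ be an irreducible unitarizable representation of $S_n$, and $\chi$ a character of $K$ trivial on $K^-$. Suppose that $\Lambda$ is a linear form on $V$ which is non-zero on some $K^-$-fixed vector, and that for some $\lambda\in\mathbb C$
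$$
\Lambda\circ\pi(a)=\lambda\Lambda,\qquad \Lambda\circ\pi(g)=\chi(g)\Lambda\quad(g\in K^+).
$$
Then $[Y:Y_\chi]\,|\lambda|^2\leq1$. If $|\lambda|=1$, then $\pi$ is a character.
\end{lemma}

\begin{proof}
Let $E=\int_K\chi(g)^{-1}\pi(g)\,dg$, for the Haar measure of mass one. This is the orthogonal projection onto the finite dimensional space $V_\chi$ on which $K$ acts by $\chi$. If $v$ is fixed by $K^-$, the integral defining $Ev$ reduces to an integral over $K^+$, so
$$
\Lambda(Ev)=\Lambda(v).
$$
Hence $\Lambda$ is non-zero on $V_\chi$. For $v\in V_\chi$, the vector $\pi(a)v$ is fixed by $aK^-a^{-1}\supseteq K^-$, and therefore $\Lambda(E\pi(a)v)=\lambda\Lambda(v)$. Thus $\lambda$ is an eigenvalue of $E\pi(a)$ on $V_\chi$. Let $v\in V_\chi$ be a unit eigenvector, so that $\langle\pi(a)v,v\rangle=\lambda$.

Since $v$ is fixed by $K\cap\bar N$, the vector $\pi(a)v$ is fixed by $Y$. Hence
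$$
\langle\pi(a)v,\pi(y)v\rangle=\lambda\qquad(y\in Y).
$$
The group $K$ acts on $\pi(y)v$ by the character $g\mapsto\chi(y^{-1}gy)$. So the vectors $\pi(y)v$, for $y$ in a set of representatives of $Y/Y_\chi$, are orthonormal. Bessel's inequality for the unit vector $\pi(a)v$ gives the first claim.

If $|\lambda|=1$, then $\pi(a)v=\lambda v$. So $v$ is fixed by $a^i(\ker\chi)a^{-i}$ for all $i\in\mathbb Z$, and hence by $N$ and $\bar N$. These two groups generate the commutator subgroup of $S_n$. As $\pi$ is irreducible, it is a character.
\end{proof}

We shall apply the lemma to the trivial character and to
\begin{equation}\label{chi}
\chi(g)=\psi\Big(\varpi^{-2m}\sum_{i=1}^{p-1}g_{i,i+1}\Big).
\end{equation}
This is a character of $K$, because $g\mapsto g-I$ is additive modulo $\mathfrak p^{2m}$ on $K$.

\begin{lemma}\label{count}
For the character \eqref{chi} we have $[Y_\chi:K\cap\bar N]\leq q_F^{2q+p+1}$. If $S_n$ is orthogonal and $p$ is odd, then $[Y_\chi:K\cap\bar N]\leq q_F^{2q+p}$.
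\end{lemma}

\begin{proof}
Let $y=y(A,B)\in Y_\chi$ and $u=u(C,D)\in K$. The upper left $p\times p$ block of $y^{-1}uy$ is
$$
I+CA+(D-\tfrac12CJ^{-1}C^t)(B-\tfrac12A^tJA)\equiv I+CA+DB \pmod{\mathfrak p^{2m}}.
$$
We have $\chi(y^{-1}uy)=\chi(u)=1$. Since the pairs $(C,D)$ form an $\mathcal O$-module, it follows that
\begin{equation}\label{pairing}
\sum_{i=1}^{p-1}(CA+DB)_{i,i+1}\in\mathfrak p^{2m}
\end{equation}
for all of them. From now on congruences are modulo $\mathfrak p^m$, and $E_{ij}$ denotes a matrix unit.

Taking $C=\varpi^mE_{ij}$ and $D=0$ shows that all columns of $A$ except the first are $\equiv0$. This leaves at most $q_F^r$ classes of $A$.

Take $C=0$ and $D=\varpi^m(E_{ij}-\eta E_{ji})$. Using $B^t=-\eta B$, we get from \eqref{pairing}
$$
B_{i+1,j}\equiv-B_{i,j+1}\qquad(1\leq i,j\leq p),
$$
where entries with an index $p+1$ are read as $0$. So the entries along each antidiagonal $i+j=c$ agree up to sign, and they are $\equiv0$ if $c>p+1$. This leaves $c=2,\dots,p+1$. In the symplectic case, $D=\varpi^mE_{ii}$ gives $B_{i,i+1}\equiv0$, which removes the odd values of $c$. In the orthogonal case $B_{ii}=0$, which removes the even values. The number $h$ of remaining antidiagonals is $\lceil p/2\rceil$ in the first case and $\lfloor p/2\rfloor$ in the second. Each allows at most $[\mathfrak p^{m-2}:\mathfrak p^m]=q_F^2$ choices.

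The index is therefore at most $q_F^{r+2h}$. In both cases $r+2h\leq2q+p+1$, and $r+2h=2q+p$ in the orthogonal case with $p$ odd.
\end{proof}

Part (i) of the next proposition is well known, and part (ii) is Theorem \ref{generic}.

\begin{proposition}\label{exponent}
Let $\pi$ be an irreducible unitarizable subrepresentation of $\tau\rtimes\pi'$, where $\tau$ and $\pi'$ are irreducible representations of $GL(p,F)$ and $S_{n-p}$. Put $x=-e(\tau)$.
\begin{enumerate}
\item[(i)] We have $x\leq d_p$. If $x=d_p$, then $\pi$ is a character.
\item[(ii)] If $\tau$ is generic, then $p(2x+1)\leq2n+1$. If in addition $S_n$ is orthogonal and $p$ is odd, then $p(2x+1)\leq2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Frobenius reciprocity gives a surjective $P$-map $\phi:\pi\to\delta_P^{1/2}(\tau\otimes\pi')$, with $N$ acting trivially on the target. The element $a$ acts on the target by a scalar $\lambda$, and by \eqref{index}
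\begin{equation}\label{lambda}
|\lambda|^2=q_F^{2p(x-d_p)}=q_F^{2px}\,[Y:K\cap\bar N]^{-1}.
\end{equation}

(i) Let $\Lambda$ be the composition of $\phi$ with any non-zero linear form. Choose $m$ so large that $\Lambda$ is non-zero on a $K$-fixed vector. Now apply Lemma \ref{bessel} with $Q=P$ and the trivial character.

(ii) Let $Q$ have Levi factor $GL(1,F)^p\times S_q$. Compose $\phi$ with the tensor product of a Whittaker form on $\tau$ and any non-zero linear form on $\pi'$. We obtain $\Lambda_0\neq0$ with
$$
\Lambda_0\circ\pi(a)=\lambda\Lambda_0,\qquad
\Lambda_0\circ\pi(u)=\psi\Big(\sum_{i=1}^{p-1}u_{i,i+1}\Big)\Lambda_0\quad(u\in U).
$$
Choose $v_0$ with $\Lambda_0(v_0)\neq0$, and then $m$ so large that $K$ fixes $v_0$. Put
$$
t=\operatorname{diag}(\varpi^{-2m(p-1)},\dots,\varpi^{-2m},1)\in GL(p,F)\subseteq M,\qquad \Lambda=\Lambda_0\circ\pi(t).
$$
Let $\chi$ be the character \eqref{chi}, which is trivial on $K^-$. Then $\Lambda\circ\pi(a)=\lambda\Lambda$, and $\Lambda\circ\pi(g)=\chi(g)\Lambda$ for $g\in K^+$. Conjugation by $t$ multiplies the non-zero off-diagonal entries of an element of $\bar Q$ by elements of $\mathcal O$, so $tK^-t^{-1}\subseteq K$. Hence $\pi(t)^{-1}v_0$ is fixed by $K^-$, and $\Lambda$ does not vanish on it.

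Lemma \ref{bessel} and \eqref{lambda} now give
$$
q_F^{2px}\leq[Y_\chi:K\cap\bar N].
$$
By Lemma \ref{count}, $2px\leq2q+p+1$, and $2px\leq2q+p$ in the orthogonal case with $p$ odd. Adding $p$ to both sides gives the claim.
\end{proof}

\section{Bounding the cuspidal support}

We begin with an irreducibility criterion.

\begin{proposition}\label{cut}
Let $\rho_1,\dots,\rho_k,\sigma$ be as in \eqref{support}, and let $1\leq l\leq k$. Suppose that
\begin{enumerate}
\item[(a)] $e(\rho_l)>\frac12$, and $e(\rho_l)>e(\rho_j)$ for $j>l$;
\item[(b)] $\rho_i\rtimes\sigma$ is irreducible for $i\leq l$;
\item[(c)] $\rho_i\times\rho_j$ and $\rho_i\times\tilde\rho_j$ are irreducible for $i\leq l<j$.
\end{enumerate}
Let $\theta$ run over the irreducible subquotients of $\rho_1\times\dots\times\rho_l$, and $\pi'$ over those of $\rho_{l+1}\times\dots\times\rho_k\rtimes\sigma$. Then the representations $\theta\rtimes\pi'$ are irreducible, and they exhaust the irreducible subquotients of \eqref{support}. Moreover, $\theta\rtimes\pi'$ is Hermitian if and only if $\bar\theta\cong\theta$ and $\pi'$ is Hermitian.
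\end{proposition}

\begin{proof}
Let $\pi$ be an irreducible subquotient of \eqref{support}. By (R2), it embeds into a representation obtained from \eqref{support} by permuting the factors and replacing some of them by their contragredients. Call a factor positive if it is $\rho_i$ with $i\leq l$, negative if it is $\tilde\rho_i$ with $i\leq l$, and small otherwise. The product of two factors of different kinds is irreducible. For a positive and a negative factor this follows from (R4), since by (a) their exponents differ by more than $1$. In the other cases it follows from (c).

So adjacent factors of different kinds can be interchanged without changing the isomorphism class of the induced representation. Move the rightmost negative factor to the end, and replace it by its contragredient, as (b) allows. Repeat this until no negative factor is left, and then move the positive factors to the front. By (R1) and (R2),
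\begin{equation}\label{embed}
\pi\hookrightarrow\theta\rtimes\pi'\quad\text{for some $\theta$ and $\pi'$ as in the statement.}
\end{equation}

Now fix any such $\theta$ and $\pi'$, and put $p=p_1+\dots+p_l$. Call $\tau\otimes\pi''$ leading if all members of the cuspidal support of $\tau$ have exponent at least $e(\rho_l)$. By (R3) and (a), $\theta\otimes\pi'$ is the only leading composition factor of $s_{(p)}(\theta\rtimes\pi')$, and it occurs once. By \eqref{embed} and (R1), every composition factor of $\theta\rtimes\pi'$ contributes a leading factor to this Jacquet module. Hence $\theta\rtimes\pi'$ is irreducible, and \eqref{embed} is an isomorphism.

Finally, (R1) and (R2) give $(\theta\rtimes\pi')^+\cong\theta^+\rtimes\pi'^+\cong\bar\theta\rtimes\pi'^+$. If this is isomorphic to $\theta\rtimes\pi'$, then $\bar\theta\otimes\pi'^+$ is a leading factor of $s_{(p)}(\theta\rtimes\pi')$, so $\bar\theta\cong\theta$ and $\pi'^+\cong\pi'$. The converse is clear.
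\end{proof}

To check condition (b) we need a bound for cuspidal reducibility. This is the point at which \cite{T16} appeals to Arthur and M\oe glin.

\begin{lemma}\label{cuspidal}
Let $\rho$ and $\sigma$ be irreducible unitarizable cuspidal representations of $GL(p,F)$ and $S_q$. If $\nu^\alpha\rho\rtimes\sigma$ reduces for a real $\alpha$, then $\alpha\leq q+\epsilon$.
\end{lemma}

\begin{proof}
We may assume $\alpha>\frac12$. By (R6), $\rho\cong\tilde\rho$, and $\nu^{-s}\rho\rtimes\sigma$ is irreducible and unitarizable for $0\leq s<\alpha$. Since $\rho$ is generic, Proposition \ref{exponent}(ii) applies with $n=p+q$. Letting $s\to\alpha$, we get
\begin{equation}\label{block}
p(2\alpha-1)\leq2q+1.
\end{equation}
This proves the lemma for symplectic groups.

For orthogonal groups we need $2\alpha-1\leq2q$. If $p$ is odd, this follows from the second bound in Proposition \ref{exponent}(ii). If $p$ is even and $q\geq1$, then \eqref{block} gives $2\alpha-1\leq q+\frac12\leq2q$.

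It remains to exclude the case where $p$ is even and $q=0$. We reduce it to odd rank by adding a character. Fix $s$ with $\frac12<s<\alpha$, and consider
$$
\Pi_b=\nu^s\rho\times\nu^b\rtimes1,\qquad 0\leq b<\tfrac12,
$$
where $\nu^b$ is a character of $GL(1,F)$. The representation $\nu^b\rtimes1$ is irreducible and Hermitian by (R4) and (R2), and $\bar\rho\cong\tilde\rho\cong\rho$. Proposition \ref{cut} applies with $l=1$, since $p\neq1$ gives (c). So $\Pi_b$ is irreducible and Hermitian.

By (R2), $\Pi_b\cong\nu^b\rtimes(\nu^s\rho\rtimes1)$. This is unitarizable for $b=0$, and hence for all $b<\frac12$ by (R5). Also $\Pi_b\cong\tau\rtimes1$, where $\tau=\nu^{-s}\rho\times\nu^{-b}$ is an irreducible generic representation of $GL(p+1,F)$. As $p+1$ is odd, Proposition \ref{exponent}(ii) gives $2(ps+b)\leq p+1$. Letting $b\to\frac12$ we get $s\leq\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
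Let $\pi$ be an irreducible unitarizable subquotient of \eqref{support}, and write $\|\pi\|=(x_1,\dots,x_n)$. The cuspidal representation $\sigma$ is unitarizable, since $S_q$ has finite center.

\smallskip
\emph{The inequality.} Suppose that it fails, and let $j$ be the largest index with $x_j>n-j+\epsilon$. The last $q$ coordinates of $\|\pi\|$ vanish, so $j\leq n-q$ and $x_j>q+\epsilon$. If $j<n$, then $x_{j+1}\leq n-j-1+\epsilon<x_j-1$. Hence $j=p_1+\dots+p_l$ for some $l$, and
$$
e(\rho_l)>q+\epsilon,\qquad e(\rho_l)>e(\rho_i)+1\quad(i>l).
$$
By Lemma \ref{cuspidal} and (R4), the sequence $\nu^s\rho_1,\dots,\nu^s\rho_l,\rho_{l+1},\dots,\rho_k$ satisfies the hypotheses of Proposition \ref{cut} for every $s\geq0$.

Taking $s=0$, we can write $\pi\cong\theta\rtimes\pi'$. Since $\pi$ is Hermitian, $\bar\theta\cong\theta$ and $\pi'$ is Hermitian. The same proposition then shows that $\nu^s\theta\rtimes\pi'$ is irreducible and Hermitian for all $s\geq0$. By (R5) it is unitarizable, and by (R2) it is isomorphic to $\nu^{-s}\tilde\theta\rtimes\pi'$. Proposition \ref{exponent}(i) gives $s+e(\theta)\leq d_j$ for all $s\geq0$, which is absurd.

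\smallskip
\emph{The case of equality.} The characters of $S_n$ are trivial in the symplectic case, and factor through the spinor norm in the orthogonal case. So the corresponding twists of the trivial and Steinberg representations are unitarizable, and they give equality.

Conversely, suppose that $\|\pi\|=\varrho$, where $\varrho=\|\mathbf 1_{S_n}\|$ is half the sum of the positive roots. The coordinates of $\varrho$ are distinct and non-zero, so $q=0$ and all $p_i=1$. Thus \eqref{support} is the principal series $I(\mu)$ of a character $\mu$ of the diagonal torus, with exponent $\varrho$. By (R2), $\pi$ embeds into $I(w\mu)$ for some $w$ in the Weyl group, which is the group of signed permutations. Choose such a $w$ of maximal length.

Let $\gamma$ be a simple root with $w^{-1}\gamma>0$, and $w_\gamma$ its reflection. Then $w_\gamma w$ is longer than $w$, so $I(w\mu)\not\cong I(w_\gamma w\mu)$. Hence the representation induced from $w\mu$ to the rank one Levi subgroup of $\gamma$ reduces. The character $(w\mu)\circ\gamma^\vee$ of $F^\times$ has exponent $\langle\varrho,(w^{-1}\gamma)^\vee\rangle$, which is the height of the positive coroot $(w^{-1}\gamma)^\vee$. By (R4) we conclude that
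\begin{equation}\label{simple}
(w\mu)\circ\gamma^\vee=\nu\quad\text{and}\quad w^{-1}\gamma\text{ is simple.}
\end{equation}

Suppose first that $w=1$. Then \eqref{simple} holds for all simple $\gamma$. This means that the $i$-th component of $\mu$ is $\xi\nu^{n-i+\epsilon}$ for all $i$, where $\xi=1$ in the symplectic case and $\xi^2=1$ in the orthogonal case. So $I(\mu)$ is a twist of $\nu^{n-1+\epsilon}\times\dots\times\nu^\epsilon\rtimes1$ by a character of $S_n$. The latter representation has the Steinberg representation as its only irreducible subrepresentation \cite{Ca}. Hence $\pi$ is a twist of the Steinberg representation.

Suppose now that $w\neq1$. Then $w^{-1}$ makes some simple root negative. So at least one simple root, say the $j$-th, is not the image under $w^{-1}$ of a simple root. Let $\omega=(1,\dots,1,0,\dots,0)$ with $j$ ones. This vector is dominant, and orthogonal to every simple root except the $j$-th. By \eqref{simple}, for each simple $\gamma$ the root $w^{-1}\gamma$ is negative or orthogonal to $\omega$. Therefore $-w\omega$ is dominant. Being a signed permutation of $\omega$, it equals $\omega$. The sum of the first $j$ exponents of $w\mu$ is thus
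$$
\langle w\varrho,\omega\rangle=-\langle\varrho,\omega\rangle=-jd_j.
$$
By (R1), $\pi$ embeds into some $\tau\rtimes\pi'$ with $\tau$ and $\pi'$ irreducible, $\tau$ a representation of $GL(j,F)$, and $e(\tau)=-d_j$. By Proposition \ref{exponent}(i), $\pi$ is a character.
\end{proof}

\begin{remark}
In the theory of Arthur and M\oe glin, for $\alpha\geq1$ the number $p(2\alpha-1)$ is the dimension of the largest Jordan block of $\sigma$ attached to $\rho$. From that point of view, \eqref{block} says that this one block has dimension at most $2q+1$. Their theory bounds the total dimension of all the blocks, and so gives a bound for $\alpha$ of order $\sqrt{q/p}$, which we do not recover. Theorem \ref{main} needs only the weaker bound.
\end{remark}

\end{document}
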